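\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\ketbra}[2]{| #1 \rangle\langle #2 |}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}

\title[Minimal Operator Spaces and Schmidt Number]{Minimal Operator Spaces and Schmidt Number via Compressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Johnston, Kribs, Paulsen and Pereira that the $k$-minimal operator space norms on $M_n$ are the $S(k)$-norms of entanglement theory. The proof uses only the Schmidt decomposition, and avoids the representation theorem for completely bounded maps. The same argument identifies the cones of the $k$-super minimal and $k$-super maximal operator systems and, with one separating hyperplane, gives the trace-norm criterion for Schmidt number on $M_m \otimes M_n$. We obtain that criterion with maps into $M_{m+1}$. This yields the original statement, with maps into $M_{2n}$, whenever $m < 2n$, and we show that the original statement is false without a restriction on $m$.
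\end{abstract}

\maketitle

\section{Introduction}

The goal of this paper is to reduce the link between operator spaces and entanglement that was found by Johnston, Kribs, Paulsen and Pereira \cite{JKPP11} to elementary linear algebra. We prove their three principal results directly from the definitions, correcting a dimension in the third. We describe each result and its history in turn, numbering statements as in the arXiv version of \cite{JKPP11}.

The first result, and our main concern, is that the matrix norms of the $k$-minimal operator space on $M_n$ are the $S(k)$-norms of \cite{JK10}. The proof in \cite[Theorem 1]{JKPP11} expands a complete contraction as $Y \mapsto \sum_i A_i Y B_i^*$ with optimal control of the coefficients, which is the representation theorem of Wittstock, Haagerup and Paulsen \cite[Chapter 8]{Paulsentext}, and then estimates the resulting sum. We never expand the map. We instead compress the tensor factor on which it does \emph{not} act down to dimension $k$, where the required estimate is the definition of a $k$-contraction. The second result \cite[Theorem 5]{JKPP11} identifies the cones of two operator systems with the $k$-block positive operators and the operators of Schmidt number at most $k$. Here the same compression replaces the Choi--Kraus representation.

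The compression itself is an old device. It is how Smith \cite{S83} proved that completely bounded norms stabilize, and it appears for that purpose in \cite[Theorem 12]{JKPP11}. Moreover, the principle that $k$-minimal structures can be read off from level $k$ belongs to their general theory \cite{OR04,X12}. Our observation is that this device suffices for the identifications above, with no structure theory at all.

The third result \cite[Theorem 15]{JKPP11} extends a separability test of \cite{HHH06}: the Schmidt number of a state in $M_m \otimes M_n$ is detected by maps that contract the trace norm at level $k$. Necessity was derived in \cite{JKPP11} by dualizing an operator system version of the stabilization theorem. We get it from a single compression, as Piani and Watrous \cite{PW09} did for $k = 1$, and without assuming that the maps preserve Hermiticity. For sufficiency we condense the known route, which passes from witnesses to $k$-positive maps \cite{HHH96,TH00} and then adds a dimension to preserve the trace \cite{PW09,BCP19}, into one explicit construction. It produces maps into $M_{m+1}$, whereas the statement in \cite{JKPP11} uses maps into $M_{2n}$ for every $m$. We therefore recover that statement only for $m < 2n$. Some restriction is unavoidable, since we show that it can fail when $m$ is large.

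Section~\ref{sec:QIT} fixes notation and describes Schmidt rank by compressions. We treat the norms in Section~\ref{sec:space}, the cones in Section~\ref{sec:system}, and the Schmidt number criterion in Section~\ref{sec:criterion}. These four sections are self-contained. We finish in Section~\ref{sec:dimension} with the counterexample, on which none of the earlier proofs depend.

\section{Preliminaries from Quantum Information Theory}\label{sec:QIT}

Let $M_{m,p}$ denote the complex $m \times p$ matrices, let $M_m := M_{m,m}$, and identify $M_m(M_n)$ with $M_m \otimes M_n$. Kets $\ket{v}$ are unit vectors, $\|\cdot\|$ is the operator norm, and $\|\cdot\|_{tr}$ is the trace norm. For a linear map $\Phi : M_n \rightarrow M_r$ we write $\Phi_m := id_m \otimes \Phi$. The map is \emph{$k$-positive} if $\Phi_k$ is positive, \emph{completely positive} if every $\Phi_m$ is positive, and a \emph{complete contraction} if $\|\Phi_m\| \leq 1$ for every $m$.

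For $X \in M_m(M_n)$ and $A,B \in M_{m,p}$, put $A^* \cdot X \cdot B := (A^* \otimes I_n)X(B \otimes I_n)$. Since $A$ and $B$ act on one tensor factor and $\Phi$ acts on the other,
\begin{align}\label{eq:commute}
	A^* \cdot \Phi_m(X) \cdot B = \Phi_p(A^* \cdot X \cdot B).
\end{align}

The \emph{Schmidt rank} $SR(v)$ of $v \in \bb{C}^m \otimes \bb{C}^n$ is the least number of elementary tensors that sum to $v$. A positive semidefinite $\rho \in M_m \otimes M_n$ has \emph{Schmidt number} $SN(\rho) \leq k$ if it is a sum of operators $vv^*$ with $SR(v) \leq k$. We write $\cl{S}_k$ for the cone of such $\rho$. The density operators in $\cl{S}_k$ (those of trace one) form the convex hull of a compact set, so they form a compact set and $\cl{S}_k$ is closed. An operator $X$ is \emph{$k$-block positive} if $\bra{v}X\ket{v} \geq 0$ whenever $SR(\ket{v}) \leq k$; this forces $X = X^*$, since pure product states span $M_m \otimes M_n$. Finally,
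\begin{align*}
	\|X\|_{S(k)} := \sup\big\{ |\bra{v}X\ket{w}| : SR(\ket{v}), SR(\ket{w}) \leq k \big\}.
\end{align*}

These notions can be expressed by compressing either tensor factor to $\bb{C}^k$.

\begin{lemma}\label{lem:compress}
	Let $X \in M_m \otimes M_n$ and $k \geq 1$. Let $A,B$ range over the contractions in $M_{m,k}$, and let $C,D$ range over the contractions in $M_{n,k}$. Then
	\begin{enumerate}[(a)]
		\item every $\ket{v}$ with $SR(\ket{v}) \leq k$ has the form $(A \otimes I_n)\ket{u}$, and also the form $(I_m \otimes C)\ket{u'}$;
		\item $\displaystyle \|X\|_{S(k)} = \sup_{A,B} \|A^* \cdot X \cdot B\| = \sup_{C,D} \|(I_m \otimes C^*)X(I_m \otimes D)\|$; and
		\item $X$ is $k$-block positive if and only if $A^* \cdot X \cdot A \geq 0$ for all $A$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Take a Schmidt decomposition $\ket{v} = \sum_{i=1}^s \alpha_i \ket{a_i} \otimes \ket{b_i}$ with $s \leq k$, and set $A = \sum_i \ketbra{a_i}{i}$ and $\ket{u} = \sum_i \alpha_i \ket{i} \otimes \ket{b_i}$. This and the symmetric choice on the second factor give (a). Conversely, all vectors $(A \otimes I_n)\ket{u}$ and $(I_m \otimes C)\ket{u'}$ have length at most $1$ and Schmidt rank at most $k$. Substituting them into the definitions gives (b) and (c).
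\end{proof}

\section{$k$-Minimal Operator Spaces}\label{sec:space}

The \emph{$k$-minimal operator space} $MIN^k(M_n)$ is $M_n$ equipped with the matrix norms
\begin{align}\label{eq:min}
	\|X\|_{M_m(MIN^k(M_n))} := \sup_{\Phi} \|\Phi_m(X)\|,
\end{align}
where $\Phi$ ranges over the complete contractions from $M_n$ to $M_k$. We can now prove the main theorem, for all $m$, $n$ and $k$.

\begin{thm}\label{thm:main}
	For every $X \in M_m(M_n)$ we have $\|X\|_{M_m(MIN^k(M_n))} = \|X\|_{S(k)}$.
\end{thm}
\begin{proof}
	For any linear map $\Phi : M_n \rightarrow M_r$, Equation~\eqref{eq:commute} and the first formula of Lemma~\ref{lem:compress}(b) give
	\begin{align}\label{eq:key}
		\|\Phi_m(X)\|_{S(k)} = \sup_{A,B} \|\Phi_k(A^* \cdot X \cdot B)\| \leq \|\Phi_k\| \, \|X\|_{S(k)}.
	\end{align}
	When $r = k$ the left side is $\|\Phi_m(X)\|$, because every vector in $\bb{C}^m \otimes \bb{C}^k$ has Schmidt rank at most $k$. This proves ``$\leq$''. For ``$\geq$'', restrict the supremum~\eqref{eq:min} to the complete contractions $Y \mapsto C^*YD$ and use the second formula of Lemma~\ref{lem:compress}(b).
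\end{proof}

Inequality~\eqref{eq:key} also contains the stabilization theorem of \cite{OR04} and \cite[Theorem 12]{JKPP11}, which thus needs no separate argument.

\begin{cor}\label{cor:cb}
	The completely bounded norm of a linear map $\Phi : M_r \rightarrow MIN^k(M_n)$ is $\|id_k \otimes \Phi\|$.
\end{cor}
\begin{proof}
	By Theorem~\ref{thm:main}, this norm is the supremum of $\|\Phi_m(X)\|_{S(k)}$ over all $m$ and all $\|X\| \leq 1$. It is at most $\|\Phi_k\|$ by~\eqref{eq:key}, and taking $m = k$ gives equality.
\end{proof}

\section{$k$-Super Minimal and $k$-Super Maximal Cones}\label{sec:system}

We next repeat the argument with positivity in place of norms. The operator systems $OMIN^k(M_n)$ and $OMAX^k(M_n)$ of Xhabli \cite{X12} have the following positive cones in $M_m(M_n)$. The cone $C_m^{min,k}$ consists of those $X$ with $\Phi_m(X) \geq 0$ for all unital completely positive $\Phi : M_n \rightarrow M_k$. The cone $C_m^{max,k}$ consists of the finite sums $\sum_\ell A_\ell \cdot D_\ell \cdot A_\ell^*$ with $A_\ell \in M_{m,k}$ and $0 \leq D_\ell \in M_k(M_n)$.

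\begin{thm}\label{thm:cones}
	For all $m$, $n$ and $k$,
	\begin{enumerate}[(a)]
		\item $C_m^{min,k}$ is the cone of $k$-block positive operators; and
		\item $C_m^{max,k} = \cl{S}_k$.
	\end{enumerate}
\end{thm}
\begin{proof}
	For (a), let $X$ be $k$-block positive and let $\Phi : M_n \rightarrow M_k$ be completely positive. Then $A^* \cdot \Phi_m(X) \cdot A = \Phi_k(A^* \cdot X \cdot A) \geq 0$ for all $A \in M_{m,k}$. By Lemma~\ref{lem:compress}(c), $\Phi_m(X)$ is $k$-block positive, which in $M_m \otimes M_k$ means positive semidefinite.

	Conversely, let $X \in C_m^{min,k}$ and $SR(\ket{v}) \leq k$. If $k \leq n$, extending the $\ket{b_i}$ to $k$ orthonormal vectors gives $\ket{v} = (I_m \otimes C)\ket{u'}$ with $C$ an isometry. Then $\Phi(Y) = C^*YC$ is unital and completely positive, so $\bra{v}X\ket{v} = \bra{u'}\Phi_m(X)\ket{u'} \geq 0$. If $k > n$, the map $Y \mapsto Y \oplus Y_{11}I_{k-n}$ shows that $X \geq 0$.

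	For (b), the spectral theorem for the $D_\ell$ shows that $C_m^{max,k}$ consists of the sums of operators $vv^*$ with $v = (A \otimes I_n)u$, $A \in M_{m,k}$ and $u \in \bb{C}^k \otimes \bb{C}^n$. These $v$ are precisely the vectors of Schmidt rank at most $k$.
\end{proof}

\section{Contractive Maps and Schmidt Number}\label{sec:criterion}

We now apply the compression to the trace norm. For a linear map $\Phi$, define
\begin{align*}
	\|\Phi\|_{tr}^H := \sup\big\{ \|\Phi(X)\|_{tr} : X = X^*, \ \|X\|_{tr} \leq 1 \big\}.
\end{align*}
By the spectral theorem it is enough to take $X = \ketbra{u}{u}$ here. In particular, this norm equals $1$ for every positive trace-preserving map.

\begin{thm}\label{thm:criterion}
	Let $\rho \in M_m \otimes M_n$ be a density operator.
	\begin{enumerate}[(a)]
		\item If $SN(\rho) \leq k$, then $\|\Phi_m(\rho)\|_{tr} \leq \|\Phi_k\|_{tr}^H$ for every $r$ and every linear map $\Phi : M_n \rightarrow M_r$.
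		\item If $SN(\rho) > k$, then $\|\Phi_m(\rho)\|_{tr} > 1 = \|\Phi_k\|_{tr}^H$ for some $k$-positive trace-preserving map $\Phi : M_n \rightarrow M_{m+1}$.
	\end{enumerate}
	Consequently, for any fixed $r > m$, we have $SN(\rho) \leq k$ if and only if $\|\Phi_m(\rho)\|_{tr} \leq 1$ for all Hermiticity-preserving $\Phi : M_n \rightarrow M_r$ with $\|\Phi_k\|_{tr}^H \leq 1$.
\end{thm}
\begin{proof}
	For (a), by convexity and Lemma~\ref{lem:compress}(a) we may assume that $\rho = A \cdot \ketbra{u}{u} \cdot A^*$ with $A \in M_{m,k}$ a contraction. Then $\Phi_m(\rho) = A \cdot \Phi_k(\ketbra{u}{u}) \cdot A^*$ has trace norm at most $\|\Phi_k\|_{tr}^H$.

	For (b), separate $\rho$ from the closed convex cone $\cl{S}_k$. This gives a Hermitian $W = (W_{ij}) \in M_m(M_n)$ with $\Tr(W\rho) < 0$ and $\Tr(W\sigma) \geq 0$ for all $\sigma \in \cl{S}_k$. Scale $W$ so that $F := I_n - \sum_i W_{ii} \geq 0$, and define
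	\begin{align*}
		\Psi(Y) := \sum_{i,j=1}^m \Tr(W_{ji}Y) \ketbra{i}{j}, \qquad \Phi(Y) := \Psi(Y) \oplus \Tr(FY).
	\end{align*}
	The map $\Phi$ preserves trace and Hermiticity, and its second summand is completely positive. For $\sigma = (\sigma_{ab}) \in M_p(M_n)$, $Z = (z_{ai}) \in M_{p,m}$ and $z = \sum_{a,i} z_{ai} \ket{a} \otimes \ket{i}$, we have
	\begin{align*}
		z^* \Psi_p(\sigma) z = \sum_{a,b,i,j} \overline{z_{ai}} \, z_{bj} \Tr(W_{ji}\sigma_{ab}) = \Tr\big(W (Z^* \cdot \sigma \cdot Z)\big).
	\end{align*}
	If $p = k$ and $\sigma \geq 0$, then $Z^* \cdot \sigma \cdot Z \in \cl{S}_k$ by Theorem~\ref{thm:cones}(b), so the right side is nonnegative. Hence $\Psi$ and $\Phi$ are $k$-positive. If $p = m$, $\sigma = \rho$ and $Z = I_m$, then the right side is negative. Hence $\Phi_m(\rho)$ has trace $1$ and a negative eigenvalue, so its trace norm exceeds $1$.

	The final assertion follows by padding $\Phi$ with zeros.
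\end{proof}

\begin{remark}{\rm
	With $r = 2n$, Theorem~\ref{thm:criterion} gives the ``only if'' half of \cite[Theorem 15]{JKPP11} for all $m$, and the ``if'' half for $m < 2n$. The proof of the latter half in \cite[Lemma 14]{JKPP11} starts from a $k$-positive map $M_n \rightarrow M_n$ that detects $\rho$. A witness supplies a map $M_n \rightarrow M_m$, so that step is justified when $m \leq n$, but not in general.
}\end{remark}

\section{The Output Dimension}\label{sec:dimension}

We close by showing that $M_{m+1}$ in Theorem~\ref{thm:criterion} cannot be replaced by $M_{2n}$, or by any matrix algebra that is independent of $m$. The first step converts a state that is undetected by positive maps into one that is undetected by contractions. The idea is to append a separable block on which a contraction loses at least as much trace norm as it can gain elsewhere.

\begin{lemma}\label{lem:transfer}
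	Let $\rho \in M_m \otimes M_n$ be a density operator such that $SN(\rho) > k$ and $\Theta_m(\rho) \geq 0$ for all positive maps $\Theta : M_n \rightarrow M_r$. Then there is a density operator $\rho' \in M_{m+1} \otimes M_n$ such that $SN(\rho') > k$ and $\|\Phi_{m+1}(\rho')\|_{tr} \leq 1$ for all Hermiticity-preserving $\Phi : M_n \rightarrow M_r$ with $\|\Phi\|_{tr}^H \leq 1$.
\end{lemma}
\begin{proof}
	Fix a basis $\{\sigma_a\}$ of $M_n$ consisting of density operators. Its sum $G$ is positive definite. Put $T(X) := X + \eta \Tr(X) G$, where $\eta > 0$ is so small that the positive semidefinite operator $\tau := T_m(\rho)$ is not in $\cl{S}_k$.

	Given $\Phi$, let $\delta := \Tr(G) - \|\Phi(G)\|_{tr} \geq 0$. Below, $O(\delta)$ denotes a real number of modulus at most a constant times $\delta$, where the constant depends only on $\rho$, $r$, $\eta$ and the basis. Let $P$ be the projection onto the positive spectral subspace of $\Phi(G)$, let $Q := I_r - P$, and define
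	\begin{align*}
		g(X) := \Tr(X) - \Tr\big((P - Q)\Phi(X)\big),
	\end{align*}
	so that $g(G) = \delta$. If $\sigma$ is a density operator and $Y^\pm$ are the positive and negative parts of $\Phi(\sigma)$, then
	\begin{align}\label{eq:defect}
		g(\sigma) = \big(1 - \|\Phi(\sigma)\|_{tr}\big) + 2\Tr(QY^+) + 2\Tr(PY^-).
	\end{align}
	All three terms are nonnegative, so $g$ is a positive functional. Since $\sigma \leq \|G^{-1}\| G$, each of the three terms is $O(\delta)$.

	Let $Y_a^\pm$ be the positive and negative parts of $\Phi(\sigma_a)$. Define linear maps $L^\pm$ by $L^\pm(\sigma_a) = Y_a^\pm$, so that $\Phi = L^+ - L^-$. We claim that, for a constant $K_0$ independent of $\Phi$, both of the maps
	\begin{align*}
		\Theta^\pm(X) := L^\pm(T(X)) + K_0 \delta \, \Tr(X) I_r
	\end{align*}
	are positive. To see this, take a density operator $\sigma = \sum_a c_a \sigma_a$ and $\ket{x} \in \bb{C}^r$. The $c_a$ are real and bounded uniformly in $\sigma$. Let $s_a$ and $t_a$ be the lengths of $(Y_a^+)^{1/2}\ket{x}$ and $(Y_a^+)^{1/2}P\ket{x}$. Then $(t_a - s_a)^2 \leq \Tr(QY_a^+) = O(\delta)$, and completing the square gives
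	\begin{align*}
		c_a t_a^2 \leq (c_a + \eta)s_a^2 + \big(|c_a| + c_a^2/\eta\big)(t_a - s_a)^2.
	\end{align*}
	Summing over $a$, we obtain
	\begin{align*}
		\bra{x} L^+(T(\sigma)) \ket{x} & \geq \bra{x} P L^+(\sigma) P \ket{x} + O(\delta) \\
		& = \bra{x} P Y^+ P \ket{x} + O(\delta),
	\end{align*}
	where the last step uses $L^+(\sigma) = Y^+ - Y^- + \sum_a c_a Y_a^-$ and~\eqref{eq:defect}. This proves the claim for $\Theta^+$. Exchanging $P$ with $Q$ and $+$ with $-$ proves it for $\Theta^-$.

	Thus $\Phi_m(\tau) = \Theta_m^+(\rho) - \Theta_m^-(\rho)$ is a difference of positive semidefinite operators. By~\eqref{eq:defect}, $\Tr(Y_a^+ + Y_a^-) = \Tr(\sigma_a) + O(\delta)$ for each $a$. Expanding $\tau$ as $\sum_a \tau_a \otimes \sigma_a$ therefore gives a constant $K > 0$, independent of $\Phi$, with
	\begin{align*}
		\|\Phi_m(\tau)\|_{tr} \leq \Tr\big(\Theta_m^+(\rho) + \Theta_m^-(\rho)\big) \leq \Tr(\tau) + K\delta.
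	\end{align*}
	The block diagonal operator $\tau \oplus KG \in M_{m+1}(M_n)$ compresses to $\tau$, so its Schmidt number exceeds $k$. Moreover,
	\begin{align*}
		\|\Phi_{m+1}(\tau \oplus KG)\|_{tr} \leq \Tr(\tau) + K\delta + K(\Tr(G) - \delta) = \Tr(\tau \oplus KG).
	\end{align*}
	Dividing it by its trace gives $\rho'$.
\end{proof}

It remains to find a state to which Lemma~\ref{lem:transfer} applies. We use random matrices, in the spirit of \cite{JP95,CHN17}, and quote two results. The first is Kadison's inequality \cite{K52}: $\Theta(E)^2 \leq \Theta(E^2)$ whenever $\Theta$ is unital and positive and $E$ is Hermitian. The second is due to Haagerup and Thorbj{\o}rnsen \cite[Theorem A and Section 9]{HT05}. If $S_1, \ldots, S_N$ are independent $m \times m$ GUE matrices with entries of variance $1/m$, and $B_1, \ldots, B_N \in M_r$ are fixed and Hermitian, then almost surely
\begin{align}\label{eq:HT}
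	\limsup_{m \rightarrow \infty} \Big\| \sum_a S_a \otimes B_a \Big\| \leq \Big\| \sum_a x_a \otimes B_a \Big\| \leq 2 \Big\| \sum_a B_a^2 \Big\|^{1/2}.
\end{align}
Here $(x_a)$ is a free semicircular system. The last inequality holds because one can take $x_a = \ell_a + \ell_a^*$, where the $\ell_a$ are isometries with orthogonal ranges.

\begin{thm}\label{thm:counter}
	Let $k, r \geq 1$ and $n \geq 100k$. For some $m$ there is a density operator $\rho \in M_m \otimes M_n$ such that $SN(\rho) > k$, and yet $\|\Phi_m(\rho)\|_{tr} \leq 1$ for all Hermiticity-preserving $\Phi : M_n \rightarrow M_r$ with $\|\Phi_k\|_{tr}^H \leq 1$.
\end{thm}
\begin{proof}
	We may assume that $r \geq n$. Put $N = n^2 - 1$, and give the $N$-tuples of Hermitian matrices in $M_r$ the norm $\|\sum_a B_a^2\|^{1/2}$. Fix a finite $\frac16$-net in the unit sphere. By~\eqref{eq:HT}, with probability tending to $1$ we have $\|\sum_a S_a \otimes B_a\| \leq \frac52$ on the net, and hence the bound $\frac52/(1 - \frac16) = 3$ on the sphere. Also $\frac1m \sum_a \Tr(S_a^2) \rightarrow N$ in probability. We can thus fix $m$ and Hermitian $S_a \in M_m$ such that, for all Hermitian $B_a$ of size at most $r$,
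	\begin{align}\label{eq:good}
		\Big\| \sum_a S_a \otimes B_a \Big\| \leq 3 \Big\| \sum_a B_a^2 \Big\|^{1/2}, \quad \text{and} \quad \sum_a \Tr(S_a^2) > \tfrac{9}{10} mn^2.
	\end{align}
	Let $E_1, \ldots, E_N$ be a Hilbert--Schmidt orthonormal basis of the traceless Hermitian matrices in $M_n$, so that $\sum_a E_a Y E_a = \Tr(Y)I_n - Y/n$ for all $Y$. Define
	\begin{align*}
		H := \sum_a S_a \otimes E_a, \qquad R := 3\sqrt{n}\, I + H, \qquad W := 3\sqrt{k}\, I - H.
	\end{align*}

	If $\Theta : M_n \rightarrow M_r$ is unital and positive, then $\sum_a \Theta(E_a)^2 \leq nI_r$ by Kadison's inequality, so $\Theta_m(R) \geq 0$ by~\eqref{eq:good}. This extends to every positive $\Theta$: add $\varepsilon \Tr(\cdot) I_r$, conjugate by an invertible matrix to make the map unital, and let $\varepsilon \rightarrow 0$. Taking $\Theta(Y) = Y \oplus 0$ shows that $R \geq 0$.

	If $C \in M_{n,k}$ is a contraction, then $\sum_a (C^*E_aC)^2 \leq \Tr(CC^*)C^*C \leq kI_k$. Hence $W$ is $k$-block positive, by~\eqref{eq:good} and Lemma~\ref{lem:compress}(a). Since $\Tr(H) = 0$ and $n \geq 100k$,
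	\begin{align*}
		\Tr(WR) = 9\sqrt{kn}\, mn - \sum_a \Tr(S_a^2) < 0,
	\end{align*}
	and so $SN(R) > k$. Now apply Lemma~\ref{lem:transfer} to $R/\Tr(R)$, noting that $\|\Phi\|_{tr}^H \leq \|\Phi_k\|_{tr}^H$.
\end{proof}

\begin{remark}{\rm
	For $k = 1$, states satisfying the hypothesis of Lemma~\ref{lem:transfer} were obtained earlier, and in all dimensions $n \geq 2$, in a preprint of Netzer \cite{N26}. For each $r$ it gives an entangled state in some $M_m \otimes M_n$ whose compressions to $M_r \otimes M_n$ are all separable. By~\eqref{eq:commute} and Lemma~\ref{lem:compress}(c), no positive map into $M_r$ detects such a state. Together with Lemma~\ref{lem:transfer}, that result extends the $k = 1$ case of Theorem~\ref{thm:counter} to every $n \geq 2$.
}\end{remark}

\end{document}
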